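# An elementary proof that the Poincaré sphere does not come from the fifth Johnson subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pitsch and Riba proved that the invariant $\lambda_2+3\lambda-18\lambda^2$ vanishes on every homology sphere whose Heegaard gluing map lies in the fifth term of the Johnson filtration. Their proof rests on the structure of the Torelli Lie algebra. We give a short proof that works directly with knots in $S^3$.

## 1. Introduction

Let $\Sigma\subset S^3$ be the standard Heegaard surface of genus $g$ with an open disc removed, and let $\mathcal M_{g,1}$ be its mapping class group. Write $\Gamma_1\pi=\pi$ and $\Gamma_{k+1}\pi=[\pi,\Gamma_k\pi]$ for the lower central series of a group $\pi$. The Johnson subgroup $\mathcal M_{g,1}(k)$ is the kernel of the action on $\pi_1\Sigma/\Gamma_{k+1}\pi_1\Sigma$. Cutting $S^3$ along $\Sigma$ and regluing by $f\in\mathcal M_{g,1}(1)$ gives an integral homology sphere $S^3_f$.

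Let $\lambda$ be the Casson invariant, let $\lambda_2$ be the second Ohtsuki invariant, and put
$$\nu=\lambda_2+3\lambda-18\lambda^2 .$$

**Theorem** (Pitsch–Riba [PR, Theorem 1.4]). *For every $g$ and every $f\in\mathcal M_{g,1}(5)$ we have $\nu(S^3_f)=0$. The Poincaré sphere has $\nu=24$. Hence it has no Heegaard splitting, of any genus, with gluing map in $\mathcal M_{g,1}(5)$.*

**Previous work.** The number 5 is optimal. For $k=2,3,4$, every homology sphere comes from some $\mathcal M_{g,1}(k)$, by Morita [Mo], Pitsch [P] and Faes [Fa1] respectively.

To my knowledge, the proof in [PR] is the only one in the literature. Its central input is the comparison, by Morita, Sakasai and Suzuki [MSS], of the Johnson filtration with the lower central series of the Torelli group. That comparison rests on Hain's Hodge-theoretic presentation of the Torelli Lie algebra [H] and on computer calculations. The proof also uses invariant theory for $GL_g(\mathbb Z)$ and Faes's work on handlebody groups [Fa2]. The comparison has been pursued in all degrees, for large genus, in [KR] and [NW], again with substantial machinery.

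**What is new.** We give a new proof of the full theorem that uses none of those results. It needs only classical properties of $\lambda$ and $\lambda_2$, and Johnson's generators for $\mathcal M_{g,1}(2)$. There are three steps.

1. Elements of $\mathcal M_{g,1}(5)$ preserve the order 3 Vassiliev invariant of simple closed curves.
2. Consequently $\nu$ is a homomorphism on $\mathcal M_{g,1}(5)$.
3. This homomorphism is unchanged when $f$ is conjugated by a twist along a standard meridian of either handlebody.

Exchanging the two handlebodies then gives $\nu(S^3_f)=-\nu(S^3_f)$.

Step 1 uses Goussarov's idea of modifying a knot by detours ([G]; see also [BN]), and we prove the part we need. Connected sums and orientation reversal also appear in [PR], where they determine the coefficients 18 and 3 once a relation is known to exist.

## 2. Classical facts

We quote four facts. The first three do not involve mapping class groups.

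**(F1)** *For homology spheres, $\nu(M\# N)=\nu(M)+\nu(N)$ and $\nu(-M)=\nu(M)$.*

Indeed, the Ohtsuki series $\tau=1+6\lambda\,(q-1)+\lambda_2\,(q-1)^2+\cdots$ is multiplicative under connected sum, and reversing orientation replaces $q$ by $q^{-1}$ (see [O], [LW]). With $q=e^s$ we have $\log\tau=6\lambda s+\nu s^2+\cdots$.

**(F2)** *For $1/r$ surgery on a knot $K\subset S^3$, with $r\in\mathbb Z$,*
$$\nu(S^3_{K,1/r})=r\,v(K)+r^2u(K).$$
*Here $u$ and $v$ are invariants of unoriented knots, and $v$ is a Vassiliev invariant of order at most 3 that vanishes on the unknot.*

Let $v_i(K)$ be the $i$-th derivative at $s=0$ of the Jones polynomial $V_K(e^{-s})$. It is a Vassiliev invariant of order at most $i$ [BL]. The surgery formulas of Casson and of Lin–Wang [LW, Theorem 5.2] give $\lambda=-\frac r6v_2$ and $\lambda_2=\frac r2v_2-\frac r3v_3+r^2w$, where $w$ depends only on $K$. So (F2) holds with $v=-v_3/3$.

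**(F3)** *If $L\subset S^3$ is a $\pm1$-framed boundary link with at least three components, then*
$$\sum_{L'\subset L}(-1)^{|L'|}\,\nu(S^3_{L'})=0 .$$

A boundary link is one whose components bound disjoint Seifert surfaces. The invariants $\lambda$ and $\lambda_2$ have finite type at most 3 and 6 in Ohtsuki's sense [KS]. By [GL], their alternating sums therefore vanish on boundary links with at least two and at least three components respectively. In particular $\lambda$ is an affine function on the cube of sublinks of $L$, so $\lambda^2$ is quadratic there. This gives (F3).

**(F4)** (Johnson [J]) *For $g\ge3$, the group $\mathcal M_{g,1}(2)$ is generated by Dehn twists along separating simple closed curves.*

Stabilization preserves both $S^3_f$ and the Johnson filtration, so we assume $g\geq3$ from now on.

### Regluing along surfaces

A *surface* will mean a compact connected oriented surface $S\subset S^3$ with nonempty boundary. Mapping classes are represented by maps that are the identity near $\partial S$. Call a mapping class $f$ of $S$ *deep* if it acts trivially on $\pi/\Gamma_6\pi$, where $\pi=\pi_1(S,*)$ for some $*\in\partial S$. The deep classes of $\Sigma$ form $\mathcal M_{g,1}(5)$.

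Define $S^3_f$ by slitting $S^3$ open along $S$ and gluing each point $x$ of the negative side to $f(x)$ on the positive side. When the result is a homology sphere, write $\nu(f)=\nu(S^3_f)$. We use three standard rules.

* **(R1)** Enlarging $S$ and extending $f$ by the identity does not change the result.
* **(R2)** Regluing by $fh$ is the same as regluing by $f$ along $S$ and by $h$ along a parallel copy on the negative side of $S$.
* **(R3)** (Lickorish [L]) If the framing that $S$ induces on a simple closed curve $c$ is zero, then regluing by the power $T_c^r$ of the Dehn twist along $c$ is $1/r$ surgery on $c$. We choose the handedness of twists so that this sign is correct.

## 3. Deep mapping classes preserve $v$

**Lemma 1.** *Let $f$ be a deep mapping class of a surface $S\subset S^3$. Then $v(f(c))=v(c)$ for every simple closed curve $c\subset S$.*

**Proof.** Thicken $S$ to $S\times[0,1]\subset S^3$. Let $\alpha$ be the arc obtained by pushing the interior of $\{*\}\times[0,1]$ slightly out of $S\times[0,1]$. To a loop $x\colon[0,1]\to S$ based at $*$, associate the knot
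$$K(x)=\{(x(t),t):0\le t\le1\}\cup\alpha .$$
The graph of a loop is always embedded, so homotopic loops give isotopic knots. Thus $\Phi(x)=v(K(x))$ extends to a linear map $\Phi\colon\mathbb Q[\pi]\to\mathbb Q$.

Suppose $x$ is a simple loop. After pushing $\alpha$ back onto $\{*\}\times[0,1]$, the knot $K(x)$ is an essential simple closed curve in the embedded annulus $x\times[0,1]$. It is therefore isotopic to $x$, and
$$\Phi(x)=v(x)\qquad\text{for simple loops }x. \tag{1}$$

Let $I\subset\mathbb Q[\pi]$ be the augmentation ideal.

*Claim: $\Phi(I^7)=0$.*

The ideal $I^7$ is spanned by the products $(x_1-1)\cdots(x_7-1)$ with $x_i\in\pi$. Cut $S\times[0,1]$ into seven horizontal layers. In the $i$-th layer draw two upward arcs with the same endpoints. One is the vertical segment $s_i$ over $*$. The other is the graph $d_i$ of a loop that represents $x_i$ and meets $*$ only at its ends.

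These fourteen arcs and $\alpha$ form an embedded oriented graph $G$. For $A\subset\{1,\dots,7\}$, let $G_A\subset G$ be the knot that uses $d_i$ for $i\in A$ and $s_i$ for $i\notin A$. Then
$$\Phi\big((x_1-1)\cdots(x_7-1)\big)=\sum_A(-1)^{7-|A|}\,v(G_A)=:W(G).$$

The sum $W$ makes sense for every embedding of this graph in $S^3$. Extend it to immersions with $k$ double points in the interiors of edges by Vassiliev's rule: a double point stands for its positive resolution minus its negative resolution. We show that $W=0$ by downward induction on $k$.

If $k\ge4$, each $A$ contributes zero. Indeed, if all $k$ points are double points of $G_A$, this holds because $v$ has order at most 3. Otherwise $G_A$ omits a branch at one of them, and the two resolutions there cancel.

Now let $k\le3$. By the induction hypothesis, crossing changes do not affect $W$. The double points lie on at most six edges, so for some $i$ neither $s_i$ nor $d_i$ contains one. Since $S^3$ is simply connected, isotopies and crossing changes move $d_i$, with its endpoints fixed, to a close parallel of $s_i$. The terms for $A$ and $A\cup\{i\}$ then cancel for every $A\not\ni i$. This proves the claim.

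To finish, drag $c$ along an arc to $*$, so that it becomes a simple based loop $x$. Since $f$ is deep, $f(x)=zx$ in $\pi$ for some $z\in\Gamma_6\pi$. The four loops $x^{\pm1}$ and $f(x)^{\pm1}$ are simple, and $v$ ignores orientation. Hence (1) gives
$$2v(f(c))-2v(c)=\Phi\big((z-1)x+x^{-1}(z^{-1}-1)\big).$$
As $z\in\Gamma_6\pi$, we have $z^{\pm1}-1\in I^6$. Modulo $I^7$, the argument of $\Phi$ is therefore
$$(z-1)+(z^{-1}-1)=-(z-1)(z^{-1}-1)\equiv0 .$$
The claim now gives $v(f(c))=v(c)$. ∎

## 4. Additivity

For a surface $S$, let $\mathcal K(S)$ be the group generated by the twists $T_c$ for which $c$ is the whole boundary of a subsurface of $S$. The framing that $S$ induces on such a curve is zero. By (F4), $\mathcal M_{g,1}(5)\subset\mathcal K(\Sigma)$.

**Lemma 2.**

(a) *Let $S$ be any surface and let $f,h\in\mathcal K(S)$, with $f$ deep. Then $\nu(fh)=\nu(hf)$.*

(b) *For $f,h\in\mathcal M_{g,1}(5)$ we have $\nu(fh)=\nu(f)+\nu(h)$.*

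**Proof of (a).** Let $t_1,\dots,t_m$ be generating twists of $\mathcal K(S)$ or their inverses. By (R2) and (R3), $S^3_{t_1\cdots t_m}$ is obtained by $\pm1$ surgery on a link whose components bound subsurfaces in distinct parallel copies of $S$. This is a boundary link, and its sublinks correspond to the subwords of $t_1\cdots t_m$.

Extend $\nu$ linearly to $\mathbb Q[\mathcal K(S)]$. By (F3), it vanishes on $(t_1-1)\cdots(t_m-1)$ whenever $m\ge3$. These products span $J^3$, where $J$ is the augmentation ideal. So $\nu(J^3)=0$.

Fix $f$ and put $B(h)=\nu(fh)-\nu(hf)$. We have
$$fh-hf=(f-1)(h-1)-(h-1)(f-1)\in J^2 .$$
Since $h\mapsto h-1$ is a homomorphism $\mathcal K(S)\to J/J^2$, it follows that $B\colon\mathcal K(S)\to\mathbb Q$ is a homomorphism. Moreover
$$fhf^{-1}-h=(fh-hf)f^{-1}\equiv fh-hf \pmod{J^3},$$
so $B(h)=\nu(fhf^{-1})-\nu(h)$.

For a generator $T_c$ we have $fT_cf^{-1}=T_{f(c)}$. By (F2) and Lemma 1,
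$$
\begin{aligned}
2B(T_c)&=B(T_c)-B(T_c^{-1})\\
&=\big[\nu(T_{f(c)})-\nu(T_{f(c)}^{-1})\big]-\big[\nu(T_c)-\nu(T_c^{-1})\big]\\
&=2v(f(c))-2v(c)=0 .
\end{aligned}
$$
Hence $B=0$.

**Proof of (b).** By (R2), $S^3_{fh}$ is obtained by regluing by $f$ along $\Sigma$ and by $h$ along a disjoint parallel copy $\Sigma'$. Shrink each surface to a disc with thin bands. Then move $\Sigma'$ by a generic isotopy, allowing it to cross $\Sigma$, until a sphere separates the two. At the end, the reglued manifold is $S^3_f\#S^3_h$, on which $\nu$ equals $\nu(f)+\nu(h)$ by (F1).

This motion consists of isotopies of $\Sigma\sqcup\Sigma'$ and finitely many passes of a band of $\Sigma'$ through a band of $\Sigma$. It suffices to show that one pass does not change $\nu$.

Just before the pass, rotate a short piece of the moving band about its core, so that the two bands lie in parallel planes and have the same positive normal. In local coordinates the bands are then
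$$\{|y|\le1,\ z=0\}\subset\Sigma,\qquad \{|x|\le1,\ z=t\}\subset\Sigma',$$
with positive normal in the $z$ direction, and the pass changes the sign of $t$.

At $t=0$ the bands overlap in a square. After its corners are rounded, $S=\Sigma\cup\Sigma'$ is an embedded oriented surface. Extend $f$ and $h$ by the identity to elements of $\mathcal K(S)$. By (R1) and (R2), the manifolds for small $t<0$ and small $t>0$ are obtained by regluing along $S$ by $fh$ and by $hf$ respectively.

It remains to check that $f$ is deep on $S$. Take a base point in $\partial\Sigma\cap\partial S$. Since $\partial\Sigma$ is connected, $\pi_1S$ is generated by loops in $\Sigma$ and loops in $\partial\Sigma\cup(S\setminus\Sigma)$. The map $f$ fixes the first kind modulo $\Gamma_6\pi_1S$, and fixes the second kind pointwise. So $f$ is deep, and by (a) the pass does not change $\nu$. ∎

## 5. Conjugation and the proof of the theorem

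Let $a=\{a_1,\dots,a_g\}$ and $b=\{b_1,\dots,b_g\}$ be the standard systems of unoriented curves on $\Sigma$. The $b_i$ bound discs in the handlebody on the negative side, and the $a_i$ bound discs in the handlebody on the positive side. The curves $a_i$ and $b_i$ meet once, and there are no other intersections.

Write $D(\beta,\gamma)$ for the oriented manifold given by the Heegaard diagram in which the system $\beta$ bounds discs on the negative side and $\gamma$ bounds discs on the positive side. For all $f,\psi\in\mathcal M_{g,1}$,
$$S^3_f=D(f(b),a),\qquad D(\psi\beta,\psi\gamma)=D(\beta,\gamma),\qquad D(\gamma,\beta)=-D(\beta,\gamma). \tag{2}$$
In particular, $S^3_f$ is unchanged when $f$ is multiplied on the right by a power of $T_{b_i}$, or on the left by a power of $T_{a_i}$.

**Lemma 3.** *Let $c$ be one of the curves $a_i,b_i$, and let $T=T_c$. Then $\nu(TfT^{-1})=\nu(f)$ for all $f\in\mathcal M_{g,1}(5)$.*

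**Proof.** The elements $T^rfT^{-r}$ lie in the normal subgroup $\mathcal M_{g,1}(5)$. Put $Q(r)=\nu(T^rfT^{-r})$ and $K=f(c)$.

The curve $c$ is an unknot with surface framing zero. The surface framing is a value of the Seifert form of $\Sigma$, so it depends only on the homology class of the curve. Hence $K$ also has surface framing zero. By Lemma 1, $v(K)=v(c)=0$. Since $fT^rf^{-1}=T_K^r$, (R3) and (F2) give
$$\nu(fT^rf^{-1})=r^2u(K).$$

Multiply $fT^rf^{-1}$ by $T^{-r}$ on the side that leaves the manifold unchanged, and apply Lemma 2(b). We get
$$
r^2u(K)=
\begin{cases}
\nu\big(f\cdot T^rf^{-1}T^{-r}\big)=Q(0)-Q(r), & c=b_i,\\[2pt]
\nu\big(T^{-r}fT^r\cdot f^{-1}\big)=Q(-r)-Q(0), & c=a_i .
\end{cases}
$$
In both cases $Q(r)=Q(0)+\kappa r^2$ for some $\kappa$ independent of $r$.

In particular, $\nu(TfT^{-1})=\nu(T^{-1}fT)$ for every $f\in\mathcal M_{g,1}(5)$. Applying this identity to $TfT^{-1}$ in place of $f$ gives $Q(2)=Q(0)$. Thus $\kappa=0$, and $Q(1)=Q(0)$. ∎

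**Proof of the theorem.** Let $f\in\mathcal M_{g,1}(5)$ and put
$$\phi=\prod_{i=1}^gT_{a_i}T_{b_i}T_{a_i}.$$
This is a quarter turn of each handle: it exchanges the unoriented curves $a_i$ and $b_i$. Using (2) with $\psi=\phi f^{-1}$,
$$-S^3_f=D(a,f(b))=D\big(\phi f^{-1}(a),\phi(b)\big)=D\big(\phi f^{-1}\phi^{-1}(b),a\big)=S^3_{\phi f^{-1}\phi^{-1}} .$$
Now (F1), Lemma 3 and Lemma 2(b) give, in that order,
$$\nu(f)=\nu(\phi f^{-1}\phi^{-1})=\nu(f^{-1})=-\nu(f).$$
Hence $\nu(S^3_f)=0$.

The Poincaré sphere, oriented as $+1$ surgery on the right-handed trefoil, has $\lambda=1$ and $\lambda_2=39$ [LW, Example 5.1]. So it has $\nu=39+3-18=24$, and by (F1) the same holds with the opposite orientation. It is therefore not $S^3_f$ for any $g$ and any $f\in\mathcal M_{g,1}(5)$. ∎

**Remark.** The proofs of the three lemmas also apply to the Casson invariant, with $v=-v_2/6$. The last step gives no information about it, because $\lambda(-M)=-\lambda(M)$. This agrees with Hain's theorem [H] that, in large genus, $\lambda$ vanishes on no term of the Johnson filtration.
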